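\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\e{\varepsilon}
\def\cT{\mathcal T}
\def\sC{\mathscr C}
\def\sH{\mathsf H}
\def\sK{\mathsf K}
\def\one{{\bf 1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title[The regularity of Szeg\H{o} tori]{The exact regularity of the invariant tori of the cubic Szeg\H{o} equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The symbols of Hilbert--Schmidt Hankel operators with prescribed simple singular values, for the operator and for its shift, form an infinite dimensional torus invariant under the cubic Szeg\H{o} flow. We compute the regularity of every such torus from its singular values. For each $s>\frac12$, the supremum of the squared $H^s$ norm on the torus is comparable to an explicit integral. If the integral converges, the torus is compact in $H^s$; otherwise its generic point is not in $H^s$. No arithmetic condition is needed. Every Sobolev threshold occurs for tori through a dense set of analytic functions. We also show that a torus consists of analytic functions if and only if its singular values are lacunary, find the optimal radius of analyticity, and compute the largest Lipschitz constant on any torus. This settles two problems of G\'erard and Grellier.
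\end{abstract}
\maketitle

\section{Introduction}
\subsection{The cubic Szeg\H{o} equation}
Let $L^2_+$ be the Hardy space of the circle $\T=\R/2\pi\Z$, whose elements we also view as holomorphic functions $u(z)=\sum_{n\ge0}\hat u(n)z^n$ on the unit disc. Write $\Pi$ for the orthogonal projector onto $L^2_+$, $S$ for multiplication by $z$, and
$$\|u\|_{H^s}^2=\sum_{n\ge0}(1+n)^{2s}|\hat u(n)|^2\ ,\qquad \|u\|_W=\sum_{n\ge0}|\hat u(n)|\ .$$
The corresponding subspaces of $L^2_+$ are denoted by $H^s_+$ and $W$, and $C^\infty_+=\bigcap_sH^s_+$. G\'erard and Grellier \cite{GG1} showed that the equation
\begin{equation}\label{szego}
i\partial_tu=\Pi(|u|^2u)
\end{equation}
defines a flow on $H^s_+$ for every $s\ge\frac12$. This flow preserves the spectra of $H_u^2$ and $K_u^2$ \cite{GG1,GG2}, where
$$H_uf=\Pi(u\overline f)\ ,\qquad K_u=S^*H_u=H_uS=H_{S^*u}\ .$$
Up to complex conjugation, $H_u$ and $K_u$ are the first two of the Hankel matrices
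$$\Gamma_n(u)=\big(\hat u(n+k+\ell)\big)_{k,\ell\ge0}\ ,\qquad n\ge0\ .$$
These conservation laws control the $H^{\frac12}$ norm. Our purpose is to determine exactly when they control more.

\subsection{The spectral transform}
Fix a square summable sequence $s_1>s_2>\dots>0$, and put $\rho_j=s_{2j-1}$, $\sigma_k=s_{2k}$. Let $\cT=\cT((s_r)_{r\ge1})$ be the set of $u\in H^{1/2}_+$ for which the positive eigenvalues of $H_u^2$ and $K_u^2$, counted with multiplicity, are the $\rho_j^2$ and the $\sigma_k^2$ respectively. Throughout, a \emph{torus} is a set of this form, and $H^{1/2}_{+,\rm gen}$ is the union of all tori. For $\psi\in\T^\infty$, set $\zeta_r={\rm e}^{i\psi_r}$ and
\begin{equation}\label{uN}
\sC_N(z)=\left(\frac{\rho_j\zeta_{2j-1}-z\sigma_k\zeta_{2k}}{\rho_j^2-\sigma_k^2}\right)_{1\le j,k\le N},\qquad u_N(z)=\one^\top\sC_N(z)^{-1}\one\ ,
\end{equation}
where $\one=(1,\dots,1)^\top$. We shall use the following results of \cite{GG2,GG3}.
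\begin{itemize}
\item The limit $u_\psi(z)=\lim_Nu_N(z)$ exists for $|z|<1$, and $\psi\mapsto u_\psi$ is a homeomorphism from $\T^\infty$ onto $\cT$ with the $H^{\frac12}$ topology. In these coordinates, the flow of \eqref{szego} is $\psi_r\mapsto\psi_r+ts_r^2$.
\item Every symbol whose operators $H_u,K_u$ have rank $N$ and singular values $\rho_1>\sigma_1>\dots>\rho_N>\sigma_N$ is of the form \eqref{uN}. As $N$ varies, these rational functions are dense in $C^\infty_+$. The set $C^\infty_+\cap H^{1/2}_{+,\rm gen}$ is a dense $G_\delta$ in $C^\infty_+$.
\end{itemize}
When all the angles vanish, we write $u^+$ and $u^+_N$ for $u_\psi$ and $u_N$.

Generic smooth solutions of \eqref{szego} are unbounded in $H^s$ for all $s>\frac12$ \cite{GG3}, so regularity depends on the angles. This dependence was studied in \cite{GG4}, with the following outcome.
\begin{theoremA}[G\'erard--Grellier \cite{GG4}]\
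\begin{enumerate}
\item[(a)] For $u$ in a dense $G_\delta$ subset of $C^\infty_+$, a generic point of the torus through $u$ lies in no $H^s$, $s>\frac12$.
\item[(b)] Let $s>\frac12$. If the $s_r^2$ are linearly independent over $\Q$ and $\cT$ is not a bounded subset of $H^s$, then $\cT\setminus H^s$ is a dense $G_\delta$ in $\cT$.
\item[(c)] If $\sup_rs_{r+1}/s_r$ is small enough, the elements of $\cT$ are holomorphic and uniformly bounded in a disc of radius larger than $1$.
\item[(d)] If $s_r={\rm e}^{-rh}$ and $\psi_r=r\theta h$, with $h>0$ and $\theta\in\R$, then $u_\psi$ is analytic on $\T$.
\end{enumerate}
\end{theoremA}
Statement (a) comes from a Baire argument and does not say which tori have this property. Two questions are raised in \cite{GG4}. Does (c) hold whenever $\sup_rs_{r+1}/s_r<1$, or at least for geometric sequences? Does the divergence of $\sum_j\rho_j\sigma_j/(\rho_j-\sigma_j)$ imply $u^+\notin C^1$? To our knowledge both have remained open. The later works \cite{LT1,LT2,GPT} on this inverse problem address existence and uniqueness of the symbol rather than its smoothness.

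\subsection{Overview of the results}
Everything is governed by the quantities
$$w_r=\prod_{\ell\ne r}\frac{s_r+s_\ell}{|s_r-s_\ell|}\ ,\qquad\Lambda(t)=\sum_{r:\,s_r>t}w_r\ ,\qquad I_s=\int_0^{s_1}\Lambda(t)^{2s-1}\,t\,dt\ .$$
The numbers $1/w_r$ are those of Carleson's interpolation condition for the sequence $(s_r)$ in the right half-plane. The $w_r$ are all finite if $\sum s_r<\infty$, and all infinite otherwise. In the statements below, the value $+\infty$ is allowed. Our main result is the following.

\begin{theorem}\label{main}
For every $s>\frac12$ there is a constant $C_s$ such that, for every torus,
\begin{equation}\label{twosided}
C_s^{-1}I_s\le\|u^+\|_{H^s}^2\le\sup_{u\in\cT}\|u\|_{H^s}^2\le C_sI_s\ .
\end{equation}
\begin{itemize}
\item If $I_s<\infty$, then $\psi\mapsto u_\psi$ is continuous from $\T^\infty$ to $H^s$. In particular $\cT$ is compact in $H^s$.
\item If $I_s=\infty$, then $\cT\setminus H^s$ is a dense $G_\delta$ subset of $\cT$. It contains every point with finitely many nonzero angles.
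\end{itemize}
\end{theorem}
For instance, $\cT\subset H^1$ if and only if $\sum_rs_r^2w_r<\infty$. Theorem \ref{main} removes the arithmetic hypothesis from Theorem A(b), and decides the alternative for each torus. It attaches to $\cT$ a \emph{critical exponent}
$$s_*=\frac12+\frac1\beta\in\Big[\frac12,\infty\Big]\ ,\qquad\beta=\limsup_{r\to\infty}\frac{\log w_r}{\log(1/s_r)}\ .$$

\begin{corollary}\label{critical}
The torus $\cT$ is compact in $H^s$ for $\frac12<s<s_*$, and a dense $G_\delta$ subset of $\cT$ meets no $H^s$ with $s>s_*$. Thus $\cT\subset C^\infty_+$ if and only if $\beta=0$, and $\cT$ has the property of Theorem {\rm A(a)} if and only if $\beta=\infty$. For $s_r={\rm e}^{-a\sqrt r}$, $a>0$, one has $s_*=\frac12+a^2/\pi^2$.
\end{corollary}

\begin{corollary}\label{dynamics}
Let $s>\frac12$, and let $u$ solve \eqref{szego} with $u(0)\in\cT\cap H^s$. If $I_s<\infty$, then $u$ is almost periodic with values in $H^s$. If $I_s=\infty$ and the $s_r^2$ are linearly independent over $\Q$, then $\limsup_{t\to+\infty}\|u(t)\|_{H^s}=\infty$.
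\end{corollary}

Theorem A(a) turns out to be the endpoint of a continuous family of behaviours.

\begin{theorem}\label{colours}
Let $s_0\in[\frac12,\infty]$. The analytic functions in $H^{1/2}_{+,\rm gen}$ for which $s_*=s_0$ and the $s_r^2$ are linearly independent over $\Q$ are dense in $C^\infty_+$. The smooth functions in $H^{1/2}_{+,\rm gen}$ with $s_*=\frac12$ form a dense $G_\delta$ subset of $C^\infty_+$.
\end{theorem}
Hence, for any $s_0>\frac12$, a dense set of analytic data gives solutions which are bounded in $H^s$ for $s<s_0$ and unbounded for $s>s_0$.

The next two theorems answer both questions of \cite{GG4} affirmatively.

\begin{theorem}\label{Ck}
Let $k\ge1$ be an integer. The conditions $\cT\subset C^k$, $u^+\in C^k$ and $\int_0^{s_1}\Lambda(t)^k\,dt<\infty$ are equivalent. Moreover, for every torus,
\begin{equation}\label{lip}
\sup_{u\in\cT}\ \sup_{|z|<1}|u'(z)|=\sum_{n\ge1}n\,\widehat{u^+}(n)=\sum_{j\ge1}s_{2j}w_{2j}\ .
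\end{equation}
\end{theorem}
Since $s_{2j}w_{2j}\ge\rho_j\sigma_j/(\rho_j-\sigma_j)$, this settles the second question. For rational functions, the last equality in \eqref{lip} is proved in the appendix of \cite{GG4}.

To describe analyticity, introduce
$$\mathscr A=\left(\frac{2\sqrt{\rho_i\rho_j}}{\rho_i+\rho_j}\sqrt{w_{2i-1}w_{2j-1}}\right)_{i,j\ge1},\qquad\kappa=\frac{\|\mathscr A\|-1}{\|\mathscr A\|+1}\ ,$$
with $\kappa=1$ if $\mathscr A$ is not a bounded operator on $\ell^2$. Let $\vartheta(x)=\sum_{n\in\Z}x^{n^2}$.

\begin{theorem}\label{analytic}
Every $u\in\cT$ satisfies $|\hat u(n)|\le s_1\kappa^n$ for all $n$, and the radius of convergence of $u^+$ is exactly $1/\kappa$. Let $\delta=\sup_rs_{r+1}/s_r$.
\begin{itemize}
\item If $\delta<1$, then
\begin{equation}\label{theta}
\delta\le\kappa\le\frac{\vartheta(\delta)^2-\vartheta(-\delta)^2}{\vartheta(\delta)^2+\vartheta(-\delta)^2}<1\ ,
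\end{equation}
and the upper bound for $\kappa$ is attained when $s_r=\delta^r$.
\item If $\delta=1$, then $\kappa=1$, and the elements of $\cT$ which are not analytic on $\T$ form a dense $G_\delta$ subset of $\cT$.
\end{itemize}
\end{theorem}

\subsection{Open problems}
We describe the worst regularity on a torus, which is also the generic one in the sense of Baire. We do not describe the best one: which tori contain at least one smooth function? Also, by Proposition \ref{finite} below and the zero--one law, $\cT\cap H^s$ has Haar measure $0$ or $1$. We have no criterion deciding between these values when $I_s=\infty$.

\subsection{Organisation of the paper}
Section \ref{model} realises $u_N$ by means of a contraction whose defect is bounded from below, for all angles, by an explicit matrix. Section \ref{sobolev} proves Theorem \ref{main} and its corollaries. Theorems \ref{colours}, \ref{Ck} and \ref{analytic} are proved in Sections \ref{seccolours}, \ref{secCk} and \ref{secanalytic}. In view of \eqref{lip}, one might expect the middle inequality in \eqref{twosided} to be an equality; Appendix \ref{app} shows that in general it is not.

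\section{A matrix model for the tori}\label{model}
In this section $N$ is fixed, and $r,\ell$ range over $\{1,\dots,2N\}$. Let $w_r^N$ be the product defining $w_r$, restricted to $\ell\le2N$. It increases to $w_r$ as $N\to\infty$. Define $a_r>0$ by
$$a_r^2=\prod_{\ell\not\equiv r}|s_r^2-s_\ell^2|\ \Big/\prod_{\ell\equiv r,\ \ell\ne r}|s_r^2-s_\ell^2|\ ,$$
where congruences are modulo $2$. Denote the canonical basis of $\C^N$ by $e_1,e_3,\dots,e_{2N-1}$, and set $R={\rm diag}(\rho_j)$, $p=\sum_ja_{2j-1}e_{2j-1}$. Partial fractions give
$$\prod_j\frac{\sigma_j^2-\lambda}{\rho_j^2-\lambda}=1-\sum_j\frac{a_{2j-1}^2}{\rho_j^2-\lambda}=\frac{\det(R^2-pp^\top-\lambda)}{\det(R^2-\lambda)}\ .$$
So $\tilde R=(R^2-pp^\top)^{1/2}$ is well defined and has eigenvalues $\sigma_k$. Let $e_{2k}$ be corresponding real unit eigenvectors. The reciprocal of the function above is $1+\sum_k(p^\top e_{2k})^2/(\sigma_k^2-\lambda)$. Computing its residues, we may assume $p^\top e_{2k}=a_{2k}$. The identity $R^2-\tilde R^2=pp^\top$ then reads
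\begin{equation}\label{overlap}
e_{2j-1}^\top e_{2k}=\frac{a_{2j-1}a_{2k}}{\rho_j^2-\sigma_k^2}\ .
\end{equation}

\subsection{The quantities which do not depend on the angles}
Set
$$D=R-\tilde R\ ,\qquad Q=\tilde R^{1/2}R^{-1/2}\ ,\qquad T_+=Q^*Q=I-R^{-1/2}DR^{-1/2}\ .$$
\begin{lemma}\label{positive}
The matrix $D$ is positive definite, so $\|Q\|<1$. The numbers $y_r=e_r^\top D^{-1}p$ satisfy $y_r^2=w_r^N$, and $y_{2j-1}$ has the sign $(-1)^{j-1}$. The matrix $A=(I+T_+)(I-T_+)^{-1}$ has entries
\begin{equation}\label{A}
A_{ij}=\frac{2\sqrt{\rho_i\rho_j}}{\rho_i+\rho_j}\,y_{2i-1}y_{2j-1}\ .
\end{equation}
Finally, $\sigma_k\,e_{2k}^\top D^{-1}e_{2k}=\frac12(w^N_{2k}-1)$.
\end{lemma}
\begin{proof}
The square root is operator monotone, so $D\ge0$. By \eqref{overlap},
$$e_{2j-1}^\top De_{2k}=\frac{a_{2j-1}a_{2k}}{\rho_j+\sigma_k}\ ,$$
and $D$ is invertible because Cauchy matrices are. Let $y=D^{-1}p$. Pairing $Dy=p$ with $e_{2k}$ shows that $1-\sum_ja_{2j-1}y_{2j-1}/(\lambda+\rho_j)$ vanishes at each $\lambda=\sigma_k$. This function therefore equals $\prod_j(\lambda-\sigma_j)/(\lambda+\rho_j)$. Taking residues, and arguing in the same way with the parities exchanged, we get
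$$a_ry_r=\prod_{\ell\not\equiv r}(s_r+s_\ell)\ \Big/\prod_{\ell\equiv r,\ \ell\ne r}(s_r-s_\ell)\ ,$$
as in the appendix of \cite{GG4}. This gives the claims about $y_r$.

Next, $pp^\top=RD+DR-D^2=\tilde RD+D\tilde R+D^2$. Multiplying on both sides by $D^{-1}$,
$$D^{-1}R+RD^{-1}=yy^\top+I\ ,\qquad D^{-1}\tilde R+\tilde RD^{-1}=yy^\top-I\ .$$
The first identity gives \eqref{A}, since $A=2R^{1/2}D^{-1}R^{1/2}-I$. The second gives the last assertion.
\end{proof}

\subsection{Bringing in the angles}
The construction in this subsection, and in particular the factorisation \eqref{T}, goes back to Megretskii, Peller and Treil \cite{MPT}. It was adapted to pairs of Hankel operators in \cite{LT1,LT2,GPT}, where the issue is whether $\Sigma^n\to0$. Lemma \ref{positive} will give us the rate of this convergence.

Define unitary matrices by $Ue_{2j-1}=\zeta_{2j-1}e_{2j-1}$ and $Ve_{2k}=\zeta_{2k}e_{2k}$. The matrices $\sH=RU$ and $\sK=\tilde RV$ are complex symmetric. Set $\Sigma=\sK\sH^{-1}$ and $q=\sH^{-1}p$. Then
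\begin{equation}\label{T}
\Sigma^*\Sigma=I-\overline qq^\top\ ,\qquad T:=R^{-1/2}\Sigma R^{1/2}=Q^*VQU^*\ .
\end{equation}
Consequently $\|q\|\le1$ and
\begin{equation}\label{contract}
TT^*\le T_+\ ,\qquad T^*RT\le R\ ,\qquad\|T\|\le\|T_+\|<1\ .
\end{equation}
So $G(z)=(\sH-z\sK)^{-1}=\sH^{-1}(I-z\Sigma)^{-1}$ is holomorphic near the closed unit disc. For $x\in\C^N$, put
$$(Jx)(z)=p^\top G(z)x=\sum_{n\ge0}z^n\,q^\top\Sigma^nx\ .$$
Since $|q^\top\Sigma^nx|^2=\|\Sigma^nx\|^2-\|\Sigma^{n+1}x\|^2$, the map $J:\C^N\to L^2_+$ is an isometry, and $J\Sigma=S^*J$. By \eqref{overlap},
$$e_{2j-1}^\top(\sH-z\sK)e_{2k}=a_{2j-1}\,\sC_N(z)_{jk}\,a_{2k}\ .$$
Hence $\sC_N(z)$ is invertible near the closed unit disc, and $u_N=Jp$. Identify $J$ with the matrix whose rows are the $q^\top\Sigma^n$. As $\Sigma\sH=\sH\Sigma^\top$, we obtain
\begin{equation}\label{realisation}
\hat u_N(n)=q^\top\Sigma^n\sH q\ ,\qquad\Gamma_n(u_N)=J\Sigma^n\sH J^\top\ .
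\end{equation}
The functions $\phi_r=Je_r$ are thus normalised Schmidt vectors:
\begin{equation}\label{schmidt}
H_{u_N}\phi_r=s_r\zeta_r\phi_r\quad(r\text{ odd}),\qquad K_{u_N}\phi_r=s_r\zeta_r\phi_r\quad(r\text{ even}).
\end{equation}
Since $e_r^\top\Sigma^ne_r=\langle S^{*n}\phi_r,\phi_r\rangle$, we also have
\begin{equation}\label{h}
h_r(z):=2e_r^\top(I-z\Sigma)^{-1}e_r-1=2\Pi(|\phi_r|^2)(z)-1\ ,
\end{equation}
so that $\re h_r$ is the Poisson integral of $|\phi_r|^2$.

We record two consequences. First, $\|u_N\|^2_{H^{1/2}}=\sum_{j\le N}\rho_j^2$ tends to $\|u_\psi\|_{H^{1/2}}^2$. Together with pointwise convergence, this shows that $u_N\to u_\psi$ in $H^{\frac12}$.

Second, if $\psi=0$, then $J$ is real, $T=T_+$ and $\phi_r(1)=y_r$. The matrices $\Gamma_0$ and $\Gamma_1$ of $u_N^+$ are nonnegative, hence so are those of $u^+$. Looking at their diagonals, we see that $u_N^+$ and $u^+$ have nonnegative coefficients, with sums $\sum_{r\le2N}s_r$ and $\sum_{r\ge1}s_r$. By Scheff\'e's lemma,
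\begin{equation}\label{wiener}
u^+\in W\quad\Longrightarrow\quad\sum_{r\ge1}s_r<\infty\ \text{ and }\ \|u_N^+-u^+\|_W\to0\ .
\end{equation}

\section{The Sobolev regularity of a torus}\label{sobolev}
We reduce Theorem \ref{main} to three propositions. To cover Theorem \ref{Ck} at the same time, for $\alpha>0$ and $\nu\in\{1,2\}$ we set
$$\|u\|_{\alpha,\nu}^\nu=\sum_{n\ge0}(1+n)^{\alpha\nu+\nu-1}|\hat u(n)|^\nu\ ,\qquad L_{\alpha,\nu}^\nu=\int_0^{s_1}\Lambda(t)^{\alpha\nu}t^{\nu-1}\,dt\ .$$
In the first two propositions and their proofs, $C$ depends only on $\alpha$.

\begin{proposition}\label{upper}
If $L_{\alpha,\nu}<\infty$, then $\|u_N\|_{\alpha,\nu}\le CL_{\alpha,\nu}$ for all $N$ and $\psi$, and the series defining $\|u_N\|_{\alpha,\nu}^\nu$ converges uniformly in $N$ and $\psi$.
\end{proposition}
\begin{proposition}\label{lower}
For every torus, $L_{\alpha,\nu}\le C\|u^+\|_{\alpha,\nu}$.
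\end{proposition}
\begin{proposition}\label{finite}
Suppose that $\psi$ and $\tilde\psi$ differ at finitely many indices. If $u_\psi\in H^s$ with $s>\frac12$, then $u_{\tilde\psi}\in H^s$. If $u_\psi$ is analytic on $\T$, then so is $u_{\tilde\psi}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\nu=2$ and $\alpha=s-\frac12$. Propositions \ref{upper} and \ref{lower} and Fatou's lemma give \eqref{twosided}. If $I_s<\infty$, the tails of the series $\|u_\psi\|_{H^s}^2$ are uniformly small. Each Fourier coefficient is continuous in $\psi$, so $\psi\mapsto u_\psi$ is continuous in $H^s$.

If $I_s=\infty$, then $u^+\notin H^s$. By Proposition \ref{finite}, no point with finitely many nonzero angles is in $H^s$, and these points are dense in $\cT$. Finally, $\cT\setminus H^s$ is a $G_\delta$ because the $H^s$ norm is lower semicontinuous on $\cT$.
\end{proof}

\subsection{Proof of Proposition \ref{upper}}
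The argument is in the spirit of Nash's proof of heat kernel decay \cite{Na}: the contraction $T$ dissipates at rate $1/M$, except on a subspace where $R$ has small trace. Let
$$t_j=2^{-j}s_1\ ,\qquad M_j=\Lambda(t_{j+1})\ ,\qquad j\ge0\ .$$
The $M_j$ are finite, nondecreasing, and tend to infinity. For $M>0$, let $j(M)$ be the least $j$ with $M_j>M$, and put
$$k_j=j-j(M)+1+\Big\lceil\log_9\frac{M_j}M\Big\rceil\quad(j\ge j(M))\ ,\qquad\mathcal E(M)=\sum_{j\ge j(M)}k_jt_j\ .$$

\begin{lemma}\label{nash}
For every $M>0$, there is an orthogonal projector $P$ on $\C^N$ such that $P\le2M(I-T_+)$ and $\Tr((I-P)R)\le\mathcal E(M)$.
\end{lemma}
\begin{proof}
Let $E_j$ be the spectral subspace of $R$ for $(t_{j+1},t_j]$, and $A_j$ the compression of $A$ to $E_j$. By \eqref{A}, $\Tr A_0+\dots+\Tr A_j\le M_j$.

We use a simple instance of the rapid decay of eigenvalues of Cauchy matrices, for which see \cite{BT}. For $\rho_i\in(t_{j+1},t_j]$, let $b_i=(t_j-\rho_i)/(t_j+\rho_i)\in[0,\frac13)$. Then
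$$\frac{2\sqrt{\rho_i\rho_{i'}}}{\rho_i+\rho_{i'}}=\frac{\sqrt{1-b_i^2}\sqrt{1-b_{i'}^2}}{1-b_ib_{i'}}\ .$$
Hence $A_j=\sum_{m\ge0}v_mv_m^\top$, where $v_m\in E_j$ has coordinates $y_{2i-1}\sqrt{1-b_i^2}\,b_i^m$. For $j\ge j(M)$, let $P_j$ be the projector onto the orthogonal complement of $v_0,\dots,v_{k_j-1}$ in $E_j$. Then
$$\Tr(P_jAP_j)\le\sum_{m\ge k_j}\|v_m\|^2\le9^{-k_j}\Tr A_j\le9^{-(j-j(M)+1)}M\ .$$
For $j<j(M)$, let $P_j$ be the projector onto $E_j$; these indices contribute at most $M$ in total to $\sum_j\Tr(P_jAP_j)$. So $P=\sum_jP_j$ satisfies $\|A^{1/2}P\|^2\le\Tr(PAP)\le2M$, and therefore
$$P\le2MA^{-1}\le2M(I-T_+)\ .$$
On $E_j$, we have $R\le t_j$, while $I-P$ vanishes if $j<j(M)$ and has rank at most $k_j$ otherwise. This gives the trace bound.
\end{proof}

Let $X_n=T^{*n}RT^n$ and $g_n=\Tr X_n=\|\Sigma^nR^{1/2}\|_{HS}^2$. By \eqref{contract},
$$0\le X_n\le R\ ,\qquad g_n-g_{n+1}=\Tr\big(X_n(I-TT^*)\big)\ge\Tr\big(X_n(I-T_+)\big)\ge0\ .$$
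Writing $g_n=\Tr(PX_n)+\Tr((I-P)X_n)$ and applying Lemma \ref{nash}, we obtain the key inequality
\begin{equation}\label{key}
g_n\le2M(g_n-g_{n+1})+\mathcal E(M)\ ,\qquad n\ge0\ ,\ M>0\ .
\end{equation}
Summing it over the indices $n,\dots,2n-1$ gives
$$g_{2n}\le\frac{2M}n\,g_n+\mathcal E(M)\ ,\qquad n\ge1\ .$$
Let $\e=2^{-\alpha-2}$. Then \eqref{key} yields $g_1\le g_0\le2\mathcal E(\e)$. Choosing $M=\e n$ above, we get $g_{2^\ell}\le\gamma_\ell$, where
$$\gamma_0=2\mathcal E(\e)\ ,\qquad\gamma_{\ell+1}=2\e\gamma_\ell+\mathcal E(\e2^\ell)\ .$$
This sequence depends neither on $N$ nor on $\psi$. We claim that
\begin{equation}\label{gamma}
\sum_{\ell\ge0}(2^{\alpha\ell}\gamma_\ell)^\nu\le CL_{\alpha,\nu}^\nu\ .
\end{equation}
Since $2\e\cdot2^\alpha=\frac12$, it is enough to bound the sum of $(M^\alpha\mathcal E(M))^\nu$ over $M=\e2^\ell$, $\ell\ge0$. Let $d_j=t_jM_j^\alpha$. As $\Lambda\ge M_j$ on $(t_{j+2},t_{j+1}]$, we have $\|d\|_{\ell^\nu}\le CL_{\alpha,\nu}$. With $i=j(M)$, the bound $k_j\le C(1+j-i)(M_j/M)^{\alpha/2}$ gives
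$$M^\alpha\mathcal E(M)\le C\Big(\frac M{M_i}\Big)^{\alpha/2}d_i^*\ ,\qquad d_i^*=\sum_{m\ge0}(1+m)2^{-m/2}\sqrt{d_id_{i+m}}\ .$$
The values $M=\e2^\ell$ with $j(M)=i$ are smaller than $M_i$, so together they contribute at most $C(d_i^*)^\nu$. Since $\|d^*\|_{\ell^\nu}\le C\|d\|_{\ell^\nu}$, this proves \eqref{gamma}.

We return to Fourier coefficients. By \eqref{realisation},
$$\Gamma_{2n}(u_N)=(J\Sigma^nR^{1/2})\,U\,(J\Sigma^nR^{1/2})^\top$$
has trace norm at most $g_n$. The trace norm dominates the $\ell^1$ norm of each diagonal, as well as the Hilbert--Schmidt norm. Therefore
$$\sum_{k\ge2n}|\hat u_N(k)|\le2g_n\ ,\qquad\sum_{k\ge2n}(k-2n+1)|\hat u_N(k)|^2\le g_n^2\ .$$
For both values of $\nu$, it follows that
$$\sum_{2^{\ell+2}\le k<2^{\ell+3}}(1+k)^{\alpha\nu+\nu-1}|\hat u_N(k)|^\nu\le C(2^{\alpha\ell}\gamma_\ell)^\nu\ .$$
The coefficients with $k\le3$ are bounded by $g_0\le\gamma_0$. Proposition \ref{upper} now follows from \eqref{gamma}.\qed

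\subsection{Proof of Proposition \ref{lower}}
We may assume $\|u^+\|_{\alpha,\nu}<\infty$. Then $u^+\in W$ and \eqref{wiener} applies. Let $c_n=\sum_{k\ge n}\widehat{u^+}(k)$. We claim that, for $n\ge1$,
\begin{equation}\label{count}
t>2c_n\quad\Longrightarrow\quad\Lambda(t)\le8n\ .
\end{equation}
Take $N$ so large that $\sum_{k\ge n}\widehat{u^+_N}(k)\le t/2$. Let $P$ be the spectral projector of $\Gamma=\Gamma_0(u_N^+)$ for $(t,\infty)$. Let $\mu=\sup_F\|P\one_F\|$, where $\one_F$ ranges over the indicators of finite intervals $F\subset\Z_+$. This number is finite, because the $\phi_r$ belong to $W$. If $F\subset[n,\infty)$, then
$$\Gamma\one_F=\sum_{k\ge n}\widehat{u_N^+}(k)\,\one_{(k-F)\cap\Z_+}\ ,$$
so $t\|P\one_F\|\le\|P\Gamma\one_F\|\le t\mu/2$. Splitting an arbitrary interval at $n$, we get $\mu\le\sqrt n+\mu/2$. Hence
$$\sum_{\substack{r\le2N\text{ odd}\\ s_r>t}}w_r^N=\sum_{\substack{r\le2N\text{ odd}\\ s_r>t}}\phi_r(1)^2=\lim_{m\to\infty}\|P\one_{[0,m]}\|^2\le\mu^2\le4n\ .$$
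The same argument with $\Gamma_1(u_N^+)$ handles even $r$. Letting $N\to\infty$ proves \eqref{count}.

Since $c_0\ge s_1$ and $c_n\to0$, summation by parts gives
$$L_{\alpha,\nu}^\nu\le\sum_{n\ge1}(8n)^{\alpha\nu}\int_{2c_n}^{2c_{n-1}}t^{\nu-1}dt\le C\sum_{n\ge0}(1+n)^{\alpha\nu-1}c_n^\nu\ .$$
For $\nu=1$ we conclude by exchanging the sums. For $\nu=2$ we do the same after using the Cauchy--Schwarz bound
$$c_n^2\le C(1+n)^{-\alpha}\sum_{k\ge n}(1+k)^{1+\alpha}\,\widehat{u^+}(k)^2\ .$$
This proves Proposition \ref{lower}.\qed

\subsection{Proof of Proposition \ref{finite}}
Let $\mathcal H$ be either $H^s_+$ with $s>\frac12$, or the space with squared norm $\sum_n{\rm e}^{\e n}|\hat v(n)|^2$ for some $\e>0$. It embeds in $W$, and $S^*$ is a contraction on it. From $H_vf=\sum_n\overline{\hat f(n)}S^{*n}v$ we get
\begin{equation}\label{tame}
\|H_vf\|_{\mathcal H}\le\|v\|_{\mathcal H}\|f\|_W\ .
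\end{equation}
Let $\mathcal Z$ be the space of power series whose coefficients tend to $0$, with the supremum norm of the coefficients. For $v\in W$, the operator $H_v$ acts on $\mathcal Z$ with norm at most $\|v\|_W$. The next lemma is in the line of the classical study of Schmidt vectors \cite{AAK}.

\begin{lemma}\label{nozero}
Let $u\in\cT\cap\mathcal H$, and let $\phi\in L^2_+\setminus\{0\}$ satisfy $H_u\phi=\lambda\phi$ or $K_u\phi=\lambda\phi$, with $\lambda\ne0$. Then $\phi\in\mathcal H$, and $\phi$ has no zero on the unit circle.
\end{lemma}
\begin{proof}
We first show that, if $v\in\mathcal H$, $\chi\in\mathcal Z$ and $H_v\chi=\lambda'\chi$ with $\lambda'\ne0$, then $\chi\in\mathcal H$. Write $v=v_1+v_2$, with $v_1$ a polynomial and $v_2$ small in $\mathcal H$. Then $(\lambda'-H_{v_2})\chi=H_{v_1}\chi$ is a polynomial. The real-linear operator $\lambda'-H_{v_2}$ is invertible both on $\mathcal Z$ and on $\mathcal H$, so $\chi\in\mathcal H$. In particular $\phi\in\mathcal H$.

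Let $v\in\{u,S^*u\}$ be such that $H_v\phi=\lambda\phi$, and suppose that $\phi(z_0)=0$ with $|z_0|=1$. The coefficients of $\chi=\phi/(1-\overline{z_0}z)$ are $\overline{z_0}^{\,n}\sum_{k\le n}\hat\phi(k)z_0^k$, so $\chi\in\mathcal Z$. Using $H_vS=S^*H_v$ and antilinearity,
$$(I-z_0S^*)(H_v\chi+\lambda\overline{z_0}S\chi)=H_v\phi-\lambda\phi=0\ .$$
Since $I-z_0S^*$ is injective on $\mathcal Z$, we get $H_v\chi=-\lambda\overline{z_0}S\chi$. If $v=u$, this implies $K_u\chi=-\lambda\overline{z_0}\chi$. If $v=S^*u$, it reads $H_u(S\chi)=-\lambda\overline{z_0}S\chi$. In either case $\chi\in L^2_+$ by the first step, and $|\lambda|^2$ is an eigenvalue of both $H_u^2$ and $K_u^2$. This is impossible on $\cT$.
\end{proof}

It suffices to change one angle, say $\tilde\psi_r=\psi_r+\tau$ with $0<\tau<2\pi$. Let $2N\ge r$, and let $\tilde u_N$ be given by \eqref{uN} with the angles $\tilde\psi$. The change adds $({\rm e}^{i\tau}-1)s_r\zeta_re_re_r^\top$ to $\sH$ if $r$ is odd, and to $\sK$ if $r$ is even. By \eqref{h},
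$$s_r\zeta_r\,e_r^\top Ge_r=\frac{h_r+1}2\quad(r\text{ odd}),\qquad zs_r\zeta_r\,e_r^\top Ge_r=\frac{h_r-1}2\quad(r\text{ even}).$$
As $G$ is symmetric, the formula for the inverse of a rank one perturbation gives, for $|z|<1$,
\begin{equation}\label{change}
u_N-\tilde u_N=\begin{cases}\dfrac{2s_r\zeta_r\,\phi_r^2}{h_r-i\cot(\tau/2)}&(r\text{ odd}),\\[3mm]\dfrac{2s_r\zeta_r\,z\,\phi_r^2}{h_r+i\cot(\tau/2)}&(r\text{ even}).\end{cases}
\end{equation}
Let $u=u_\psi$. The operators $H_{u_N},K_{u_N}$ converge in norm to the compact operators $H_u,K_u$. By \eqref{schmidt}, along a subsequence, $\phi_r$ converges in $L^2$ to a unit vector $\phi$ satisfying the same equation with $u$ in place of $u_N$. Thus \eqref{change} holds for $u_\psi-u_{\tilde\psi}$, with $\phi$ and $h=2\Pi(|\phi|^2)-1$ on the right.

If $u\in\mathcal H$, then $\phi,h\in\mathcal H$ by Lemma \ref{nozero} and \eqref{tame}. Moreover $\re h\ge\min_{\T}|\phi|^2>0$ on the closed disc. Both $H^s_+$ and the space of functions holomorphic near the closed disc are algebras, in which elements without zeros on the closed disc are invertible. The proposition follows.\qed

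\subsection{Proof of the corollaries}
We have $I_s\ge\frac12s_r^2w_r^{2s-1}$ for all $r$, so $I_s=\infty$ if $s>s_*$. If $\frac12<s<s_*$, choose $b>\beta$ with $b(2s-1)<2$. Then $w_r=O(s_r^{-b})$. If $m$ singular values lie in an interval $(t/2,t]$, each of them has $w_r\ge3^{m-1}$, so $m=O(|\log t|)$ as $t\to0$. Therefore $\Lambda(t)=O(t^{-b}|\log t|)$ and $I_s<\infty$. Theorem \ref{main} and Baire's theorem now give the general assertions of Corollary \ref{critical}.

For $s_r={\rm e}^{-a\sqrt r}$, we have $\log w_r=\sum_{\ell\ne r}\log\coth(a|\sqrt\ell-\sqrt r|/2)$. The summand is monotone on each side of $r$. Comparison with an integral gives
$$\log w_r=\frac{2\sqrt r}a\int_\R\log\coth\frac{|x|}2\,dx+O(\log r)=\frac{\pi^2}a\sqrt r+O(\log r)\ ,$$
so $\beta=\pi^2/a^2$.

We turn to Corollary \ref{dynamics}. If $I_s<\infty$, the solution is the image of a linear flow on $\T^\infty$ by a continuous map into $H^s$, hence is almost periodic. If the $s_r^2$ are independent, every forward half-orbit is dense in $\cT$ by Kronecker's theorem. By lower semicontinuity, a bound in $H^s$ on such a half-orbit extends to $\cT$, which forces $I_s<\infty$.\qed

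\section{Tori of every colour}\label{seccolours}
We prove Theorem \ref{colours} by appending, one after another, small groups of singular values to finite spectral data.

\begin{lemma}\label{append}
Let $(s_r,\psi_r)_{r\le2N}$ be such that $\sC_N$ is invertible on a closed disc $\Omega$ centred at $0$. Let $(\tau_\ell,\theta_\ell)_{\ell\le2m}$, with $2\ge\tau_1>\dots>\tau_{2m}>0$, be other data, whose matrix $\mathscr B$ defined as in \eqref{uN} satisfies $\|\mathscr B^{-1}\|\le L$ on $\Omega$. Set $s_{2N+\ell}=\eta\tau_\ell$ and $\psi_{2N+\ell}=\theta_\ell$. For small $\eta>0$, the matrix $\sC_{N+m}$ is invertible on $\Omega$, and $u_{N+m}=u_N+O(\eta)$ there. The threshold for $\eta$ and the implied constant depend on the appended data only through $m$ and $L$.
\end{lemma}
\begin{proof}
We have
$$\sC_{N+m}=\begin{pmatrix}\sC_N&X\\ Y&\eta^{-1}\mathscr B\end{pmatrix},\qquad X,Y=O(1)\ .$$
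The Schur complement $\eta^{-1}\mathscr B-Y\sC_N^{-1}X$ has inverse $\eta\mathscr B^{-1}+O(\eta^2)$. Hence, on $\Omega$,
\begin{equation}\label{schur}
u_{N+m}=u_N+\eta\,(\one^\top-\one^\top\sC_N^{-1}X)\,\mathscr B^{-1}(\one-Y\sC_N^{-1}\one)+O(\eta^2)\ ,
\end{equation}
which proves the lemma.
\end{proof}

We use three nearly equal singular values, which is also the mechanism behind the growth of Sobolev norms in \cite{GG3}. Take
$$\tau=(1+\e,\,1,\,1-\e,\,1/9)\ ,\qquad\theta=(0,0,\pi,0)\ .$$
As $\e\to0$,
$$\mathscr B(z)\begin{pmatrix}2\e&0\\0&80/81\end{pmatrix}\longrightarrow\begin{pmatrix}1-z&1-z/9\\1+z&-1-z/9\end{pmatrix},$$
and the limit has determinant $-2(1-z^2/9)$. So $\mathscr B^{-1}$ is bounded on $|z|\le2$, uniformly for small $\e$. In Lemma \ref{append} we may therefore let $\e=\e(\eta)$ be any positive function tending to $0$ with $\eta$. Write $s_0=\frac12+1/\beta_0$ with $\beta_0\in[0,\infty]$, and choose this function so that $2\log\e(\eta)/\log\eta\to\beta_0$.

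Start from any $u_N$. After a small perturbation, we may assume that $s_1^2,\dots,s_{2N}^2$ are independent over $\Q$. Choose a disc $\Omega$ of radius in $(1,2]$ on which $\sC_N$ is invertible, and let $\gamma>0$. At step $n\ge1$, append the group above at a scale $\eta_n$, with $\e_n=\e(\eta_n)$. We take $\eta_n$ less than a tenth of the last singular value already chosen, and so small that the function changes by less than $2^{-n}\gamma$ on $\Omega$. Then we move the four new singular values slightly, to make all the squares independent over $\Q$. We do so while preserving invertibility on $\Omega$ and the bound $2^{-n}\gamma$, and changing the values and their gaps by factors at most $2$.

The limit is a point $u_\psi$ of the torus so constructed. It is holomorphic inside $\Omega$ and within $\gamma$ of $u_N$ there, so these limits are dense in $C^\infty_+$. The groups are lacunary, so $w_r\le C\e_n^{-2}$ in the $n$-th group, with $C$ independent of $n$. For the second member of that group, $w_r\ge C^{-1}\e_n^{-2}$. Hence $\beta=\beta_0$.

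Finally, $\beta=\infty$ means that, for every $k\ge1$, there exist $N$ and $r\le2N$ with $s_r<1/k$ and $w_r^N>s_r^{-k}$. For fixed $k$, this is an open condition on $C^\infty_+\cap H^{1/2}_{+,\rm gen}$. So the set where $s_*=\frac12$ is a $G_\delta$, and we have just shown that it is dense.\qed

\section{Differentiable tori}\label{secCk}
We prove Theorem \ref{Ck}. The condition $\|u\|_{k,1}<\infty$ implies $u\in C^k$. The converse holds for functions with nonnegative coefficients, by Abel summation at $z=1$. The equivalences thus follow from Propositions \ref{upper} and \ref{lower} with $\alpha=k$, $\nu=1$. For \eqref{lip}, we need a sharp pointwise bound on Schmidt vectors.

\begin{lemma}\label{sup}
For all angles, all $j\le N$ and $|z|\le1$, one has $|\phi_{2j}(z)|^2\le w_{2j}^N$.
\end{lemma}

Granting this, write
$$u_N'=p^\top G\sK Gp=\sum_{j\le N}s_{2j}\zeta_{2j}\,\phi_{2j}^2\ .$$
So $|u_N'|\le\sum_{j\le N}s_{2j}w_{2j}^N$ on the closed disc, with equality when $\psi=0$ and $z=1$. Letting $N\to\infty$,
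$$\sum_nn\,\widehat{u^+}(n)=\sup_{0<x<1}(u^+)'(x)\le\sup_{u\in\cT}\sup_{|z|<1}|u'(z)|\le\sum_js_{2j}w_{2j}\ .$$
If the left side is infinite, we are done. Otherwise $L_{1,1}<\infty$ by Proposition \ref{lower}, and $\|u_N^+-u^+\|_{1,1}\to0$ by Proposition \ref{upper}. The left side then equals $\lim_N(u_N^+)'(1)$, which is the right side by monotone convergence.\qed

\subsection{Proof of Lemma \ref{sup}}
By the maximum principle we may take $|z|=1$. Write $f=e_{2j}$, $w=w_{2j}^N$ and $h=h_{2j}(z)$, so that $x:=\re h=|\phi_{2j}(z)|^2$. Let $Z=zQU^*Q^*V$. Then
$$z\Sigma=(\tilde R^{1/2}V)\,Z\,(\tilde R^{1/2}V)^{-1}\ ,$$
and $f$ is an eigenvector of the normal matrix $\tilde R^{1/2}V$. Hence $h=2\langle\xi,f\rangle-1$, where $\xi=(I-Z)^{-1}f$. Put $\eta=zU^*Q^*V\xi$, so that $Q\eta=\xi-f$. We have
$$x=\|\xi\|^2-\|\xi-f\|^2=\langle(I-QQ^*)V\xi,V\xi\rangle+\langle(I-Q^*Q)\eta,\eta\rangle\ .$$
Now $(I-QQ^*)^{-1}-I=Q(I-Q^*Q)^{-1}Q^*=\tilde R^{1/2}D^{-1}\tilde R^{1/2}$. By Lemma \ref{positive},
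$$\langle(I-QQ^*)^{-1}f,f\rangle=\frac{w+1}2\ ,\qquad\langle(I-Q^*Q)^{-1}Q^*f,Q^*f\rangle=\frac{w-1}2\ .$$
Also $|\langle V\xi,f\rangle|=\frac12|h+1|$ and $|\langle\eta,Q^*f\rangle|=\frac12|h-1|$. The Cauchy--Schwarz inequality, applied to each of the two terms in $x$, gives
$$x\ge\frac{(x+1)^2}{2(w+1)}+\frac{(x-1)^2}{2(w-1)}\ .$$
This is $(wx-1)(x-w)\le0$. As $w>1$, it implies $x\le w$.\qed

\section{Analytic tori}\label{secanalytic}
This section contains the proof of Theorem \ref{analytic}.

\subsection{The radius of convergence}
By \eqref{A}, $|A_{ij}|\le\mathscr A_{ij}$, so $\|A\|\le\|\mathscr A\|$ and
$$\|T\|\le\|T_+\|=\frac{\|A\|-1}{\|A\|+1}\le\kappa\ .$$
By \eqref{realisation}, $\hat u_N(n)=(R^{1/2}q)^\top T^nU(R^{1/2}q)$. Since $\|q\|\le1$, we get $|\hat u_N(n)|\le s_1\kappa^n$, and this bound passes to the limit.

Let $\kappa_+=\limsup_n\widehat{u^+}(n)^{1/n}$. We have shown that $\kappa_+\le\kappa$. To prove the reverse inequality we may assume $\kappa_+<1$, so that \eqref{wiener} applies. Since $\Gamma=\Gamma_0(u^+)$ and $\Gamma_1(u^+)$ are nonnegative, Stieltjes' theorem provides a positive measure $\mu$ on $[0,\infty)$ with moments $\widehat{u^+}(n)$. It is supported in $[0,\kappa_+]$.

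On $W$, the operator $\Gamma$ is the norm limit of the finite rank operators $\Gamma_0(u_N^+)$, so it is compact. By \eqref{schmidt}, along a subsequence of values of $N$, each $\phi_{2j-1}/\|\phi_{2j-1}\|_W$ converges in $W$ to a nonzero limit. Normalising in $L^2$, we see that $\phi_{2j-1}\to\chi_j$ in $W$, where the $\chi_j$ are orthonormal, have real coefficients, and satisfy $\Gamma\chi_j=\rho_j\chi_j$. Consequently
$$\rho_i\langle S^{*n}\chi_i,\chi_j\rangle=\langle\Gamma_n(u^+)\chi_i,\chi_j\rangle=\int t^n\chi_i(t)\chi_j(t)\,d\mu(t)\ .$$
In particular, the $\chi_j/\sqrt{\rho_j}$ are orthonormal in $L^2(\mu)$. On the other hand, $A=I+2\sum_{n\ge1}T_+^n$ gives
$$A_{ij}=\delta_{ij}+2\sqrt{\rho_i/\rho_j}\,\sum_{n\ge1}\langle S^{*n}\phi_{2i-1},\phi_{2j-1}\rangle\ .$$
The last sum is a continuous form on $W\times W$. Passing to the limit,
$$(-1)^{i+j}\mathscr A_{ij}=\int\frac{1+t}{1-t}\,\frac{\chi_i(t)\chi_j(t)}{\sqrt{\rho_i\rho_j}}\,d\mu(t)\ .$$
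Therefore $\|\mathscr A\|\le(1+\kappa_+)/(1-\kappa_+)$, that is, $\kappa\le\kappa_+$.

\subsection{Lacunary singular values}
One of the indices $r,r+1$ is odd, so some diagonal entry of $\mathscr A$ is at least $(s_r+s_{r+1})/(s_r-s_{r+1})$. This proves $\kappa\ge\delta$.

If $\delta=1$, then $\kappa=1$ and $u^+$ is not analytic on $\T$. By Proposition \ref{finite}, the non-analytic elements are dense in $\cT$. They form a $G_\delta$, since their complement is the union over $m\ge1$ of the closed sets where $\sup_n{\rm e}^{n/m}|\hat u(n)|\le m$.

Let $\delta<1$. We use the classical identities of Gauss and Jacobi,
$$\prod_{\ell\ge1}\frac{1-\delta^\ell}{1+\delta^\ell}=\vartheta(-\delta)\ ,\qquad\sum_{m\in\Z}\frac{2\delta^{|m|}}{1+\delta^{2|m|}}=\vartheta(\delta)^2\ .$$
As $s_{r+\ell}\le\delta^\ell s_r$, the first one gives $w_r\le\vartheta(-\delta)^{-2}$. The function $2\sqrt x/(1+x)$ increases on $(0,1]$, so
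\begin{equation}\label{toeplitz}
\mathscr A_{ij}\le\frac1{\vartheta(-\delta)^2}\,\frac{2\delta^{|i-j|}}{1+\delta^{2|i-j|}}\ .
\end{equation}
By the Schur test, $\|\mathscr A\|\le\vartheta(\delta)^2/\vartheta(-\delta)^2$, which is the upper bound in \eqref{theta}.

If $s_r=\delta^r$, then $w_r\to\vartheta(-\delta)^{-2}$, so the ratio of the two sides of \eqref{toeplitz} tends to $1$ as $\min(i,j)\to\infty$. Testing $\mathscr A$ on the indicator of $[m,2m]$ and letting $m\to\infty$, we obtain $\|\mathscr A\|=\vartheta(\delta)^2/\vartheta(-\delta)^2$. The proof of Theorem \ref{analytic} is complete.\qed

\appendix
\section{The positive symbol need not maximise Sobolev norms}\label{app}
\begin{proposition}
For $s=2$, there is a torus with $\|u^+\|_{H^s}<\sup_{u\in\cT}\|u\|_{H^s}$.
\end{proposition}
\begin{proof}
For small $\e,\gamma>0$, let
$$v(z)=\frac1{1-\e z}+\frac\gamma{1-2\e z}\ ,\qquad\Theta(z)=\frac{(z-\e)(z-2\e)}{(1-\e z)(1-2\e z)}\ .$$
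As $\e\to0$, $\e^{-4}\Theta(\e z)^2$ tends locally uniformly to $4-12z+13z^2-6z^3+z^4$. So
$$\e^{-4}\big\langle(1-\e z)^{-1},\Theta^2\big\rangle_{H^s}\to4-12\cdot2^4+13\cdot3^4-6\cdot4^4+5^4=-46\ .$$
We can therefore fix $\e$, then $\gamma$, so that $\langle v,\Theta^2\rangle_{H^s}<0$.

The matrices $\Gamma_0(v)$ and $\Gamma_1(v)$ are nonnegative, with the same range of dimension two, on which their difference is positive definite. Their squares differ by a rank one matrix, so a common positive eigenvalue would produce a common eigenvector, which is impossible. Their eigenvalues are thus strictly interlaced. Positivity corresponds to vanishing angles (see the appendix of \cite{GG4}), so $v=u_2^+$ for some $s_1>\dots>s_4>0$. Then $\det\sC_2(z)$ is a multiple of $(1-\e z)(1-2\e z)$.

Append $s_5=\eta$, $s_6=\eta^2$, with $\zeta_5=\pm1$, $\zeta_6=1$. In \eqref{schur}, up to errors $O(\eta)$, we have $\mathscr B^{-1}=\pm1$, $X_j=1/\rho_j$ and $Y_k=z/\sigma_k$. Moreover,
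$$\sC_2(z)_{jk}-\frac1{\rho_j}=-\frac{\sigma_k}{\rho_j}\,z\,\sC_2(1/z)_{jk}\ ,\qquad\sC_2(z)_{jk}-\frac z{\sigma_k}=-\frac{\rho_j}{\sigma_k}\,z\,\sC_2(1/z)_{jk}\ .$$
By the formula for the determinant of a rank one perturbation, \eqref{schur} becomes
$$u_3=v\pm\eta\left(\frac{z^2\det\sC_2(1/z)}{\det\sC_2(z)}\right)^2+O(\eta^2)=v\pm\eta\,\Theta^2+O(\eta^2)$$
on a disc of radius larger than $1$. For small $\eta$, the choice $\zeta_5=-1$ therefore gives a strictly larger $H^s$ norm than $\zeta_5=1$. By Lemma \ref{append}, this inequality persists if we append to both functions the same pairs $(\eta_n,\eta_n^2)$, with vanishing angles and $\eta_n\to0$ fast enough.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AAK} V. M. Adamyan, D. Z. Arov, M. G. Krein, \emph{Analytic properties of Schmidt pairs for a Hankel operator and the generalized Schur--Takagi problem}, Mat. Sb. 86 (1971), 34--75.
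\bibitem{BT} B. Beckermann, A. Townsend, \emph{On the singular values of matrices with displacement structure}, SIAM J. Matrix Anal. Appl. 38 (2017), 1227--1248.
\bibitem{GG1} P. G\'erard, S. Grellier, \emph{The cubic Szeg\H{o} equation}, Ann. Sci. \'Ec. Norm. Sup\'er. 43 (2010), 761--810.
\bibitem{GG2} P. G\'erard, S. Grellier, \emph{Invariant tori for the cubic Szeg\H{o} equation}, Invent. Math. 187 (2012), 707--754.
\bibitem{GG3} P. G\'erard, S. Grellier, \emph{The cubic Szeg\H{o} equation and Hankel operators}, Ast\'erisque 389 (2017).
\bibitem{GG4} P. G\'erard, S. Grellier, \emph{Generic colourful tori and inverse spectral transform for Hankel operators}, Tunisian J. Math. 1 (2019), 347--372; arXiv:1712.02073.
\bibitem{GPT} P. G\'erard, A. Pushnitski, S. Treil, \emph{An inverse spectral problem for non-compact Hankel operators with simple spectrum}, arXiv:2211.00965.
\bibitem{LT1} Z. Liang, S. Treil, \emph{A dynamical system approach to the inverse spectral problem for Hankel operators: a model case}, arXiv:2203.10650.
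\bibitem{LT2} Z. Liang, S. Treil, \emph{A dynamical system approach to the inverse spectral problem for Hankel operators: the general case}, arXiv:2204.00115.
\bibitem{MPT} A. V. Megretskii, V. V. Peller, S. R. Treil, \emph{The inverse spectral problem for self-adjoint Hankel operators}, Acta Math. 174 (1995), 241--309.
\bibitem{Na} J. Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. 80 (1958), 931--954.
\end{thebibliography}
\end{document}
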